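# The extremal process of branching Brownian motion converges if and only if the offspring mean is finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arguin, Bovier and Kistler proved that the extremal process of branching Brownian motion converges to a randomly shifted Poisson cluster process when the offspring number $L$ has finite variance. The weakest condition known so far was $\mathbb E[L\log^2L]<\infty$. We prove the theorem, including the description of the clusters, under $\mathbb EL<\infty$ alone, and show that this condition is necessary. The convergence holds in total variation on half-lines. We also determine the centering up to $o(1)$ for a class of laws where Bramson's formula fails.

## 1. Results

Start with one particle at $0$. Particles move as independent Brownian motions, and each splits at rate $1$ into $L\ge1$ children. Let $X_k(t)$, $k\le n(t)$, be the positions at time $t$, let $M_t=\max_kX_k(t)$, and let $m(t)$ be the median of $M_t$.

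When $1<\mathbb EL<\infty$ we normalize $\mathbb EL=2$, as in [ABK]. This loses no generality, since one can add or remove one-child events and rescale. Put
$$\lambda=\sqrt2,\qquad \mathcal E_t=\sum_k\delta_{X_k(t)-m(t)},\qquad f(u)=1-u-\mathbb E(1-u)^L .$$
Let $w$ be the decreasing solution of $\frac12w''+\lambda w'+f(w)=0$ with $w(-\infty)=1$, $w(0)=\frac12$ and $w(\infty)=0$.

### Previous results

For $\mathbb EL^2<\infty$, Bramson [Br] proved
$$m(t)=\sqrt2\,t-\tfrac3{2\sqrt2}\log t+c+o(1).\tag{1}$$
Under the same hypothesis, Arguin, Bovier and Kistler [ABK] proved that $\mathcal E_t$ converges to a Poisson cluster process, shifted by means of the limit of the derivative martingale. The clusters are obtained by conditioning on $M_t>\sqrt2t$. Aïdékon, Berestycki, Brunet and Shi [ABBS] proved the convergence independently. Later refinements, such as [BH, CHL, RSY], assume binary branching or finite variance.

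The weakest hypothesis I know of is that of Aïdékon [A] for the maximum, and Madaule [M] for the extremal process, of a branching random walk. In our model it corresponds to $\mathbb E[L\log^2L]<\infty$. It is sharp for their statements, because the derivative martingale tends to $0$ when it fails [YR, C].

Beyond that condition, the convergence in law of $M_t-m(t)$ is classical [KPP, U]. For the model nonlinearity $u(1-A\log^{1-r}(\nu/u))$, Bouin and Henderson [BoH] located the F-KPP front up to $O(1)$ for $r=3$, and found the leading order of its delay for $1<r<3$. These results do not give convergence of $\mathcal E_t$. For that, the distance between the fronts of two different solutions must converge.

### New results

Call $(y_t)$ *admissible* if $y_t-m(t)\to\infty$ and $\limsup_t\,(y_t-\lambda t)/\sqrt t<\infty$. The choice $y_t=\lambda t$ is always admissible, by (7) below.

**Theorem 1.** *Assume only $\mathbb EL=2$.*

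*(a) There is a point process $\mathcal D$ with maximum $0$ such that, for every admissible $(y_t)$, conditionally on $M_t>y_t$,*
$$\Big(\sum_k\delta_{X_k(t)-M_t},\ M_t-y_t\Big)\Rightarrow(\mathcal D,\mathbf e),$$
*where $\mathbf e$ is exponential of rate $\lambda$ and independent of $\mathcal D$.*

*(b) The sum $\sum_kw(\lambda t-X_k(t))$ converges in probability to some $Z\in(0,\infty)$, and*
$$(\mathcal E_t,Z)\Rightarrow(\mathcal E,Z),\qquad \mathcal E=\sum_{i,j}\delta_{p_i+\Delta^{(i)}_j}.$$
*Given $Z$, the $p_i$ form a Poisson process of intensity $Z\lambda e^{-\lambda x}dx$. The clusters $\sum_j\delta_{\Delta_j^{(i)}}$ are i.i.d. copies of $\mathcal D$, independent of $Z$ and $(p_i)$.*

*(c) For every $A$, the law of $\mathcal E_t|_{(-A,\infty)}$ converges in total variation to that of $\mathcal E|_{(-A,\infty)}$.*

**Theorem 2.** *Suppose $\mathbb EL=\infty$ and the population is a.s. finite at all times. Then $\sup_x\mathbb P(x<M_t\le x+A)\to0$ for every $A>0$. If $t_n\to\infty$, $a_n\in\mathbb R$, and $\sum_k\delta_{X_k(t_n)-a_n}$ converges vaguely in law to a locally finite point process, then that process is a.s. zero.*

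For the centering, put
$$\tau(x)=\mathbb E[L;\,L>e^x],\qquad \Lambda(t)=\mathbb E[L\min(\log^2L,\,t)],\qquad h(x)=e^{\lambda x}w(x).$$

**Theorem 3.** *Suppose $\mathbb EL=2$ and $x^2\tau(x)\to\kappa\in[0,\infty)$. Then, for a constant $c$,*
$$m(t)=\sqrt2\,t-\tfrac1{\sqrt2}\log\big(\sqrt t\,h(\sqrt t)^2\big)+c+o(1).\tag2$$
*If also $\int_1^\infty(x^2\tau(x)-\kappa)^2\,dx/x<\infty$, then, with $\sigma=\sqrt{1+4\kappa}$,*
$$m(t)=\sqrt2\,t-\frac{2+\sigma}{2\sqrt2}\log t-\frac{\Lambda(t)-\kappa\log t}{\sqrt2\,\sigma}+c'+o(1).\tag3$$

If $\mathbb E[L\log^2L]<\infty$, then (3) applies with $\kappa=0$ and reduces to (1). In that case $h(x)/x$ has a positive limit, so $Z$ is a multiple of the limit of the derivative martingale. Thus Theorems 1 and 3 contain the main theorem of [ABK]. Here are two new cases.

| $\mathbb P(L=k)$ for large $k$ | $\sqrt2t-m(t)$, up to a constant and $o(1)$ |
|---|---|
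| $a/(k^2\log^3k\,\log\log k)$ | $\frac3{2\sqrt2}\log t+\frac a{\sqrt2}\log\log t$ |
| $a/(k^2\log^3k)$ | $\frac{2+\sqrt{1+2a}}{2\sqrt2}\log t$ |

For a general law I give no formula for $m(t)$. The delay $\sqrt2t-m(t)$ can exceed any prescribed $o(t)$ function (Remark 10). The proof of Theorem 1 never locates the front. Its main new ingredients are Propositions 7 and 9, which compare an arbitrary solution of the F-KPP equation directly with the Heaviside solution.

## 2. Preliminaries

Except in Section 5, we assume $\mathbb EL=2$. Then $f\in C^1[0,1]$ is concave, positive on $(0,1)$ and smooth on $(0,1]$. We write $f(u)=u(1-g(u))$, where $g$ is continuous and nondecreasing, with $g(0)=0$ and $g(1)=1$. Let $\Gamma_t$ be the heat kernel, $N$ a standard normal variable, and $\Psi(x)=\mathbb P(N>x)$.

For measurable $u_0:\mathbb R\to[0,1]$, McKean's formula [McK]
$$u(t,x)=S_tu_0(x)=1-\mathbb E\prod_k\big(1-u_0(x-X_k(t))\big)$$
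gives the solution of $u_t=\frac12u_{xx}+f(u)$ with initial value $u_0$. It is the probability that some particle is marked, when particles are marked independently with probabilities $u_0(x-X_k(t))$. So the semigroup $S_t$ is monotone, commutes with translations, and satisfies
$$u_0\le u_1+u_2\ \Longrightarrow\ S_tu_0\le S_tu_1+S_tu_2.\tag4$$
Since $0\le f\le1$, Duhamel's formula shows that for $t\ge1$ the derivative $u_x$ is uniformly Hölder in $x$, and
$$|u_x|\le3,\qquad|u(t+s,x)-u(t,x)|\le3\sqrt s+s.\tag5$$

For bounded measurable $c$, the Feynman–Kac formula represents bounded solutions of $v_t=\frac12v_{xx}+cv$ as $v(T,x)=\int k(x,z)v(t,z)\,dz$, with
$$k(x,z)=\Gamma_{T-t}(x-z)\,\mathbb E\exp\int_t^Tc(s,\omega_s)\,ds.\tag6$$
Here $\omega$ is a Brownian bridge from $(t,z)$ to $(T,x)$. If each $c(s,\cdot)$ is nondecreasing, then $k(x,z)/\Gamma_{T-t}(x-z)$ is nondecreasing in both $x$ and $z$.

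We use the following classical facts [KPP, AW, U]. They hold whenever $f\in C^1[0,1]$, $f(0)=f(1)=0$ and $0<f(u)\le f'(0)u$ on $(0,1)$. Put $c_*=\sqrt{2f'(0)}$.

* A decreasing travelling wave from $1$ to $0$ with speed $c$ exists if and only if $c\ge c_*$. It is unique up to translation.
* If $u_0$ is not a.e. zero and $c<c_*$, then $u(t,x)\to1$ uniformly on $|x|\le ct$.

Let $H(t,x)=S_t1_{(-\infty,0)}(x)=\mathbb P(M_t>x)$. For $t>0$ it is smooth, and $H_x<0$ by the strong maximum principle. Define the smooth function $q$ by $H(t,q(t,p))=p$, so that $m(t)=q(t,\frac12)$. The bounds $\Psi(x/\sqrt t)\le H(t,x)\le e^t\Psi(x/\sqrt t)$ give
$$H(t,\lambda t+x)\le e^{-\lambda x},\qquad0\le m(t)\le\lambda t,\qquad d(t):=\lambda t-m(t)\to\infty.\tag7$$

The next three lemmas are classical in substance. We include proofs to show that no further moment is needed. The first is the single-crossing principle of [KPP, McK, Br], proved by the path swapping of [KM].

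**Lemma 4.** *Let $u=S_tu_0$, $t>0$, $a\in\mathbb R$ and $x<y$. If $u(t,x)>H(t,x-a)$, then $u(t,y)\ge H(t,y-a)$.*

*Proof.* The difference $v=u-H(\cdot,\cdot-a)$ solves a linear equation with a bounded coefficient $c$. Its initial value $v_0$ is $\le0$ on $(-\infty,a)$ and $\ge0$ on $[a,\infty)$. Write $v(t,\cdot)=F_+-F_-$, where
$$F_\pm(x)=\mathbb E_x\big[e^{\int_0^tc(t-s,B_s)ds}\,v_0^\pm(B_t)\big].$$
Represent $F_+(x)F_-(y)$ by two independent Brownian paths. In a contributing pair, the path from $x$ ends to the right of the path from $y$, so they meet. Swapping them after their first meeting preserves their joint law and the product of the exponential weights. Hence $F_+(x)F_-(y)\le F_-(x)F_+(y)$. This excludes $v(t,x)>0>v(t,y)$. ∎

**Lemma 5.**

*(a) For $s,t>0$, the function $p\mapsto q(t+s,p)-q(t,p)$ is nonincreasing.*

*(b) $H(t,q(t,p)+x)\le w(w^{-1}(p)+x)$ for $x\ge0$, with the reverse inequality for $x\le0$.*

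*(c) As $t\to\infty$, $H(t,m(t)+\cdot)\to w$ uniformly and in $C^1_{\rm loc}$, and $m(t+s)-m(t)\to\lambda s$.*

*Proof.* Let $u$ be a solution that decreases strictly from $1$ to $0$, with quantiles $q_u$. Suppose $a<q_u(t,p)-q(t,p)$. Then Lemma 4 applies at $x=q_u(t,p)$, and gives $a\le q_u(t,p')-q(t,p')$ for $p'<p$. So $q_u-q$ is nonincreasing in $p$. Taking $u(t,x)=H(t+s,x)$ gives (a), and taking $u(t,x)=w(x-\lambda t)$ gives (b).

By (a) and (b), $q(t,p)-m(t)$ is monotone and bounded in $t$. With the regularity above, $H(t,m(t)+\cdot)$ therefore converges, uniformly and in $C^1_{\rm loc}$, to the tail function $W$ of a probability law.

Since $S_sW=\lim_tH(t+s,m(t)+\cdot)$, the difference $m(t+s)-m(t)$ has a limit $c(s)$, and $S_sW=W(\cdot-c(s))$. The function $c(s)$ is additive and measurable, hence linear. So $W$ is a travelling wave of speed $\lim m(t)/t\le\lambda$. Its speed must be $\lambda$, and $W=w$. ∎

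Put $V=g\circ w$, which is nonincreasing and tends to $0$. The wave equation reads $h''=2Vh$. Thus $h$ is convex, and it is increasing because $h(-\infty)=0$. The function $b=h'/h\in(0,\lambda)$ solves $b'=2V-b^2$, so $b(x)\to0$ as $x\to\infty$. Therefore
$$w(x+a)/w(x)\to e^{-\lambda a}\qquad(x\to\infty).\tag8$$

The next lemma is the product martingale argument of [LS, BK].

**Lemma 6.** *The limit $Z\in(0,\infty)$ in Theorem 1(b) exists. If $(\mathcal F_s)$ is the natural filtration, then*
$$\Pi_s(x):=\prod_k\big(1-w(x+\lambda s-X_k(s))\big)=\mathbb E\big[\exp(-Ze^{-\lambda x})\mid\mathcal F_s\big].$$

*Proof.* Since $S_sw=w(\cdot-\lambda s)$, the process $\Pi_s(x)$ is a bounded martingale. Define $Z=-\log\Pi_\infty(0)\in[0,\infty]$. By (7) and Lemma 5, $\lambda s-M_s\to\infty$ in probability. Hence $\sum_kw(\lambda s-X_k(s))\to Z$ in probability, and (8) gives $\Pi_\infty(x)=\exp(-Ze^{-\lambda x})$. Letting $x\to\pm\infty$ in $1-w(x)=\mathbb E\exp(-Ze^{-\lambda x})$ shows that $0<Z<\infty$ a.s. ∎

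## 3. Two limit theorems for the F-KPP equation

**Proposition 7.** *For every measurable $u_0:\mathbb R\to[0,1]$ there is $a\in[-\infty,\infty]$ such that, locally uniformly in $x$,*
$$u(t,m(t)+x)\to w(x-a)=1-\mathbb E\exp\big(-C(u_0)Ze^{-\lambda x}\big),\qquad C(u_0):=e^{\lambda a}.$$

*Proof.* Call $\alpha\in\mathbb R$ *good* if $\limsup_tu(t,m(t)+x_0)>w(x_0-\alpha)$ for some $x_0$. In that case there are arbitrarily large $t$ with $u(t,m(t)+x_0)>H(t,m(t)+x_0-\alpha)$. For these $t$, Lemma 4 gives
$$H(t,\cdot-\alpha)\le u(t,\cdot)+1_{(-\infty,\,m(t)+x_0)}.$$
Apply $S_{T-t}$ and use (4):
$$H(T,m(T)+x-\alpha)\le u(T,m(T)+x)+H\big(T-t,\ m(T)-m(t)+x-x_0\big).$$
Let $T\to\infty$ with $t$ fixed. Since $m(T)-m(T-t)\to\lambda t$, we get
$$w(x-\alpha)\le\liminf_{T\to\infty}u(T,m(T)+x)+w(d(t)+x-x_0).$$
The last term tends to $0$ as $t\to\infty$, by (7).

Let $a$ be the supremum of the good $\alpha$. We have shown that $\liminf_Tu(T,m(T)+x)\ge w(x-a)$ for all $x$. No $\alpha>a$ is good, so the limsup is at most $w(x-a)$. Local uniformity follows from (5). ∎

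To identify the clusters we need the same constant far ahead of the front.

**Lemma 8.**

*(a) The ratio $H(t,x)/\Psi(x/\sqrt t)$ is nondecreasing in $x$. Consequently*
$$|H_x(t,x)|/H(t,x)\le x_+/t+t^{-1/2}.\tag9$$

*(b) For $x,\delta>0$, $\ \mathbb P(\exists k:X_k(t)\in(x,x+\delta])\ge(1-e^{-\delta x/t})H(t,x)$.*

*Proof.* Let $k$ be the kernel (6) from time $0$ to time $t$ for $c=1-g(H)$, which is nondecreasing in space. Let $\mu_x$ be the law of $x+\sqrt tN$ conditioned to be negative. Its likelihood ratios are monotone, so $\mu_x$ is stochastically increasing in $x$.

The ratio in (a) is the $\mu_x$-average of $k(x,z)/\Gamma_t(x-z)$, and so it is nondecreasing. Then (9) follows from $|\Psi'(y)|/\Psi(y)\le y_++1$.

The probability in (b) is $u(t,x)$ for $u_0=1_{[-\delta,0)}$. Since $u\le H$, we have $1-g(u)\ge c$. Nondecreasing functions of one real variable are positively correlated, so
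$$u(t,x)\ge\int_{-\delta}^0k(x,z)\,dz\ge\mu_x([-\delta,0))\,H(t,x).$$
Finally, $\Psi((x+\delta)/\sqrt t)\le e^{-\delta x/t}\Psi(x/\sqrt t)$. ∎

**Proposition 9.** *If $C(u_0)<\infty$ and $(y_t)$ is admissible, then $u(t,y_t)/H(t,y_t)\to C(u_0)$.*

*Proof.* First,
$$H(t,y_t+s)/H(t,y_t)\to e^{-\lambda s}\qquad(s\in\mathbb R).\tag{10}$$
For $s>0$, the lower bound follows from (9). The upper bound follows from Lemma 5(b) and (8), since $H(t,y_t)\to0$. For $s<0$, apply this to the admissible function $y_t+s$.

Write $C(u_0)=e^{\lambda a}$. If $a'<a$, then $u(t,m(t))>H(t,m(t)-a')$ for large $t$, and Lemma 4 gives
$$u(t,x)\ge H(t,x-a')\qquad(x\ge m(t)).\tag{11}$$
With (10), this proves the lower bound.

For the upper bound, fix $\alpha>a$. By (10), it suffices to show that $u(t,y_t)\le H(t,y_t-\alpha)$ for all large $t$. Suppose this fails on an unbounded set of times, and take $t$ large in that set. By Lemma 4, $u(t,\cdot)\ge H(t,\cdot-\alpha)$ on $[y_t,\infty)$.

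Put $\rho=e^{\lambda(a-\alpha)}<1$. Take $\theta\in(0,\rho)$, or $\theta=0$ if $\rho=0$. By (11) and (9), $u(t,\cdot)\ge\theta H(t,\cdot-\alpha)$ on $[m(t),y_t]$ when $t$ is large. Hence
$$v_0(z):=H(t,z-\alpha)\big(\theta+(1-\theta)1_{z>y_t}\big)\le u(t,z)+1_{z<m(t)}.\tag{12}$$

Let $k$ be the kernel (6) from time $t$ to time $T$ for $c(s,z)=1-g(H(s,z-\alpha))$. Since $S_{s-t}v_0\le H(s,\cdot-\alpha)$ and $g$ is nondecreasing,
$$S_{T-t}v_0(x)\ge\int k(x,z)v_0(z)\,dz=H(T,x-\alpha)\big(\theta+(1-\theta)Q((y_t,\infty))\big).\tag{13}$$
Here $Q$ is the probability measure proportional to $k(x,z)H(t,z-\alpha)\,dz$.

Let $Q_0$ be the probability measure proportional to $\Gamma_{T-t}(x-z)\Psi((z-\alpha)/\sqrt t)\,dz$. By (6) and Lemma 8(a), the density $dQ/dQ_0$ is nondecreasing. So $Q((y_t,\infty))\ge Q_0((y_t,\infty))$.

Take $x=m(T)+\xi$ and let $T\to\infty$. Then $x/(T-t)\to\lambda$. By dominated convergence, $Q_0$ tends to the law proportional to $e^{\lambda z}\Psi((z-\alpha)/\sqrt t)\,dz$. This is the law of $\alpha+\lambda t+\sqrt tN-\mathbf e$, with $N$ and $\mathbf e$ independent. By admissibility, it gives $(y_t,\infty)$ mass at least some $\pi_0>0$ that does not depend on $\xi$, $\theta$ or large $t$.

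Combining (4), (12) and (13), we obtain
$$w(\xi-a)+w(\xi+d(t))\ge w(\xi-\alpha)\big(\theta+(1-\theta)\pi_0\big).$$
Let $t\to\infty$, divide by $w(\xi-\alpha)$, and let $\xi\to\infty$. This gives $\rho\ge\theta+(1-\theta)\pi_0$. Letting $\theta\to\rho$ gives $(1-\rho)\pi_0\le0$, a contradiction. ∎

## 4. Proof of Theorem 1

The passage from ratio limits to clusters follows the idea of [CR, ABK].

Let $\phi:\mathbb R\to[0,\infty]$ be measurable and zero near $-\infty$. Let $u_\phi$ be the solution with initial value $1-e^{-\phi(-x)}$, and let $C[\phi]$ be its constant from Proposition 7. Then
$$1-u_\phi(t,y)=\mathbb E\exp\Big(-\sum_k\phi(X_k(t)-y)\Big).$$
The functional $C[\cdot]$ is monotone, $C[\infty1_{(0,\infty)}]=1$, and $C[\phi(\cdot+s)]=e^{\lambda s}C[\phi]$. In particular $C[\phi]<\infty$.

**Tightness.** Let $n_t=\mathcal E_t((0,\infty))$. For $A>0$, the branching property gives
$$\mathbb P(M_{t+1}\le m(t)+A)\le\mathbb P(n_t\le j)+(1-\Psi(A))^j.$$
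The left side tends to $1-w(A-\lambda)$. Letting $t$, $j$ and $A$ tend to infinity in that order shows that $n_t$ is tight as $t\to\infty$. Since $S_t(\varepsilon1_{(-\infty,0)})(m(t))=1-\mathbb E(1-\varepsilon)^{n_t}$, it follows that
$$C(\varepsilon1_{(-\infty,0)})\to0\qquad(\varepsilon\to0).\tag{14}$$
Hence $C[\varepsilon\phi]\to0$ for bounded $\phi$.

**Part (a).** Let $\mathcal N_t=\sum_k\delta_{X_k(t)-y_t}$ and $\phi^*=\phi+\infty1_{(0,\infty)}$. By Proposition 9,
$$\mathbb E\big[e^{-\langle\mathcal N_t,\phi\rangle}\mid M_t>y_t\big]=\frac{u_{\phi^*}(t,y_t)-u_\phi(t,y_t)}{H(t,y_t)}\to C[\phi^*]-C[\phi]\ \ge\ 1-C[\phi].$$
With (14), this shows that $\mathcal N_t([A,\infty))$ is tight under the conditioning, for each $A$. So the conditioned process converges in law, in the vague topology of $(-\infty,+\infty]$, to a point process $\mathcal N$ whose law does not depend on $(y_t)$. The maximum is continuous in this topology. By (10), $\max\mathcal N$ is exponential of rate $\lambda$.

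Let $\mathcal D$ be $\mathcal N$ shifted by $-\max\mathcal N$. Apply the convergence to $y_t+s$, where $s>0$. It shows that $\mathcal N$, conditioned on $\max\mathcal N>s$ and shifted by $-s$, has the law of $\mathcal N$. So this conditioning does not change the law of $\mathcal D$, and $\mathcal D$ is independent of $\max\mathcal N$. The continuous mapping theorem gives (a).

**Part (b).** Let $\phi\ge0$ be continuous with compact support in $(0,\infty)$. By Proposition 9 and (a),
$$C[\phi]=1-\mathbb Ee^{-\langle\mathcal N,\phi\rangle}=\int_{\mathbb R}\lambda e^{-\lambda x}\,\mathbb E\big[1-e^{-\langle\mathcal D,\phi(x+\cdot)\rangle}\big]dx.$$
The first and last expressions scale in the same way under translations of $\phi$. They therefore agree for all nonnegative $\phi\in C_c(\mathbb R)$. Thus $\mathbb E[e^{-\langle\mathcal E,\phi\rangle}\mid Z]=e^{-C[\phi]Z}$, and (14) shows that $\mathcal E$ is locally finite.

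For fixed $s$, Proposition 7 and Lemmas 5 and 6 give
$$\mathbb E\big[e^{-\langle\mathcal E_t,\phi\rangle}\mid\mathcal F_s\big]=\prod_k\big(1-u_\phi(t-s,m(t)-X_k(s))\big)\to\mathbb E\big[e^{-C[\phi]Z}\mid\mathcal F_s\big].$$
So $\mathbb E[Re^{-\langle\mathcal E_t,\phi\rangle}]\to\mathbb E[Re^{-C[\phi]Z}]$ for bounded $\mathcal F_s$-measurable $R$. By $L^1$ approximation, this holds for all bounded $\mathcal F_\infty$-measurable $R$. Taking $R=e^{-\theta Z}$ with $\theta\ge0$ proves (b).

**Part (c).** For $B>0$, let $\xi_t^B$ be the restriction of $\sum_k\delta_{X_k(t-1)-m(t)}$ to $(-B,\infty)$. The process $\mathcal E$ has no fixed atoms, and $M_t-m(t)$ is tight. So (b) shows that $\xi_t^B$ converges in law as a finite configuration.

For a finite configuration $\xi$, let $\mathsf K(\xi)$ be the law of the time-one population started from $\xi$, restricted to $(-A,\infty)$. The map $\mathsf K$ is continuous in total variation. Indeed, couple two nearby ancestors by reflection. As their distance tends to $0$, they meet before time $1$ and before their first branching with probability tending to $1$. By Skorokhod representation, $\mathbb E\mathsf K(\xi_t^B)$ converges in total variation as $t\to\infty$.

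The distance between $\mathbb E\mathsf K(\xi_t^B)$ and the law of $\mathcal E_t|_{(-A,\infty)}$ is at most the probability that a discarded particle has a descendant above $m(t)-A$. This probability is $S_{t-1}v_B(m(t))$, where $v_B(x)=H(1,x-A)1_{x\ge B}$. Given $\varepsilon\in(0,1)$, for large $B$ we have
$$v_B(x)\le e\Psi(x-A)1_{x\ge B}\le\varepsilon\Psi(x/\sqrt2)\le S_2(\varepsilon1_{(-\infty,0)})(x).$$
So the distance is at most $S_{t+1}(\varepsilon1_{(-\infty,0)})(m(t))$. By Proposition 7 and (14), this tends to $0$ as $t\to\infty$ and then $\varepsilon\to0$.

The laws of $\mathcal E_t|_{(-A,\infty)}$ are therefore Cauchy in total variation, and (b) identifies the limit. ∎

## 5. Proof of Theorem 2

The proofs of (5), Lemma 4, Lemma 5(a) and Lemma 8 apply to any finite offspring mean, with $f(u)/u$ in place of $1-g(u)$. In particular they apply to the subprocess with offspring number $\min(L,j)$. For fixed $t$, this subprocess agrees with the full process up to time $t$ with probability tending to $1$ as $j\to\infty$.

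The function $H(t,\cdot)=\mathbb P(M_t>\cdot)$ is still continuous and strictly decreasing. Passing to the limit, the second bound in (5), Lemma 5(a) and Lemma 8(b) hold for the full process.

The spreading speeds of the subprocesses tend to infinity. Apply the spreading result of Section 2 to $u_0=\varepsilon1_{[-1,1]}$ for all $\varepsilon\in(0,1)$. It gives, for every $c>0$,
$$\#\{k:|X_k(t)-x|\le1\}\to\infty\quad\text{in probability, uniformly in }|x|\le ct.\tag{15}$$
In particular $q(t,p)/t\to\infty$ for each $p$.

Fix $p<p'$, and choose $s>0$ with $3\sqrt s+s<p'-p$. By (5), $H(t,q(t+s,p'))>p$ for $t\ge1$. Therefore
$$q(t,p)-q(t,p')\ge q(t+s,p')-q(t,p').$$
The right side is unbounded above in $t$. The left side is nondecreasing in $t$ by Lemma 5(a), so it tends to infinity. Applying this to a fine finite grid of levels proves the first assertion.

Now suppose that $\sum_k\delta_{X_k(t_n)-a_n}$ converges to a locally finite limit. By (15), $|a_n|/t_n\to\infty$. By symmetry, and along a subsequence, we may assume $a_n/t_n\to+\infty$.

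Fix $A$ and $j$, and split $(a_n-A,a_n+A]$ into $j$ equal intervals. By Lemma 8(b) and the first assertion, each is occupied at time $t_n$ with probability at least $H(t_n,a_n-A)-o(1)$. Each of these events is contained in $\{M_{t_n}>a_n-A\}$, which has probability $H(t_n,a_n-A)$. So all $j$ intervals are occupied with probability at least $H(t_n,a_n-A)-o(1)$.

The number of particles in $[a_n-A,a_n+A]$ is tight, and $j$ is arbitrary. Hence $H(t_n,a_n-A)\to0$ for every $A$, and the limit is zero. ∎

## 6. Proof of Theorem 3

The role of an inverse-square potential in this regime was identified in [BoH]. We first find the limit of $H$ on the scale $\sqrt t$ ahead of the front, and then match it with the wave. Below, $K$ denotes constants that may change from line to line.

We use one elementary fact several times. If $F\ge0$ is nonincreasing and $F(x)=O(x^{-2})$, then
$$\int^\infty x\,\big[F(x-x^{0.6})-F(x+x^{0.6})\big]dx<\infty.\tag{16}$$
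Indeed, $\int_R^{2R}[F(x-\rho)-F(x+\rho)]dx\le2\rho F(R-\rho)$. Taking $\rho=(2R)^{0.6}$ shows that $[R,2R]$ contributes $O(R^{-0.4})$ to (16).

### Step 1. The tail of the wave

We have $g(u)=\mathbb E[L-(1-(1-u)^L)/u]$, and the integrand lies between $(L-1/u)_+$ and $\min(L,L^2u)$. With $\ell(x)=-\log w(x)\sim\lambda x$, this gives, for large $x$,
$$(1-x^{-3})\,\tau(\ell(x)+3\log x)\le V(x)\le\tau(\ell(x)-3\log x)+2x^{-3}.\tag{17}$$
Hence $2x^2V(x)\to\kappa$.

The equation for $b$ gives $(1/b)'\le1$. Put $c_0=1/b(0)$. Since $h'$ is increasing,
$$h(x)^2\int_x^\infty h^{-2}\le\frac1{b(x)}\le x+c_0\qquad(x\ge0).\tag{18}$$

Let $\gamma=(1+\sigma)/2$, so that $\gamma(\gamma-1)=\kappa$. With $x=e^s$, put $\eta(s)=xb(x)-\gamma$ and $\zeta(s)=2x^2V(x)-\kappa$. Then
$$\eta'=-(\sigma+\eta)\eta+\zeta.\tag{19}$$
By (18), $\sigma+\eta\ge\frac12$ for large $s$. Since $\zeta\to0$, it follows that $\eta\to0$. Thus $xb(x)\to\gamma$, and $h$ is regularly varying with index $\gamma\ge1$.

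We now check that (2) implies (3) under the extra hypothesis. This is a standard asymptotic integration of Hartman–Wintner type.

Since $\ell(x)=\lambda x+O(\log x)$, (16) and (17) give $\int^\infty x|V(x)-\tau(\lambda x)|dx<\infty$. So $\zeta$ differs from $2x^2\tau(\lambda x)-\kappa$ by a bounded function that is integrable in $s$ near infinity. The extra hypothesis then makes $\zeta$ square integrable near infinity. Multiplying (19) by $\eta$ shows that $\eta$ is too.

Integrating (19) gives $\sigma\int_0^s\eta=\int_0^s\zeta+\text{const}+o(1)$. Since $\Lambda(t)=\int_0^{\sqrt t}2y\tau(y)\,dy$, we obtain
$$2\log h(\sqrt t)=\gamma\log t+\sigma^{-1}\big(\Lambda(t)-\kappa\log t\big)+\text{const}+o(1).$$
This turns (2) into (3). It remains to prove (2).

### Step 2. A diffusion representation

Let $dY_s=b(Y_s)ds+dW_s$, where $W$ is a Brownian motion. The drift is positive, bounded and Lipschitz. From every starting point, $Y$ has the following properties.

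**(Y1)** $Y_s/s^{0.45}\to\infty$ a.s., and $Y_t/\sqrt t$ converges in law to the density proportional to $x^{2\gamma}e^{-x^2/2}$ on $(0,\infty)$.

To see this, fix $\delta\in(0,\frac12)$. For $y\ge y_\delta$, the drift lies between $(\gamma-\delta)/y$ and $(\gamma+\delta)/y$. The process reaches every high level $n$. From then on it lies between Bessel processes of dimensions $2(\gamma\pm\delta)+1>2$, unless the lower one returns to $y_\delta$. The probability of such a return tends to $0$ as $n\to\infty$. Both claims now follow from the corresponding facts for transient Bessel processes, on letting $\delta\to0$.

**(Y2)** The expected occupation density of $Y$ at $y\ge0$ is at most $2(y+c_0)$.

This follows from (18), because the scale density is $h^{-2}$ and the speed density is $2h^2$.

**(Y3)** If $Y_0\le0$ and $W_s^*=\sup_{r\le s}|W_r|$, then $-W_s^*\le Y_s-Y_0\le|Y_0|+K\sqrt s+2W_s^*$.

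For the upper bound, use $b(y)\le K/y$ after the last time before $s$ at which $Y\le\sqrt s$.

Now put $v(t,x)=e^{\lambda x}H(t,\lambda t+x)$. It solves $v_t=\frac12v_{xx}-Gv$, where $G(t,x)=g(H(t,\lambda t+x))$. Let $\chi$ be a smooth function of time with $\chi_0=0$. Apply the forward Feynman–Kac formula, then the Cameron–Martin formula for the shift $\chi$, and then Girsanov's formula with density $h(B_t)h(B_0)^{-1}e^{-\int_0^tV(B_s)ds}$. For $F\ge0$ this gives
$$\int v(t,x-\chi_t)h(x)F(x)\,dx=\int_{-\infty}^0e^{\lambda y}h(y)\,\mathbb E_y\big[F(Y_t)e^{J_t}\big]dy,\tag{20}$$
where
$$J_t=\int_0^t\chi_s'\,dY_s-\frac12\int_0^t(\chi_s')^2ds+\int_0^tU_s\,ds,\qquad U_s=V(Y_s)-G(s,Y_s-\chi_s).$$
Choose $y_1$ with $h(y_1)\ge1$. By (7),
$$G(s,y)\le V(y)\qquad(y\ge y_1).\tag{21}$$

First take $\chi=0$. Then $-J_t$ is at most the total time that $Y$ spends below $y_1$, which is a.s. finite. By (Y1), $\liminf_t\int_{\sqrt t}^{2\sqrt t}v(t,x)h(x)\,dx>0$. On the other hand, Lemma 5(b) gives $v(t,x)\le e^{-\lambda d(t)}h(x+d(t))$ for $x\ge0$. Since $d(t)\le\lambda t$ and $h$ grows polynomially, we conclude that
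$$d(t)=O(\log t).\tag{22}$$

### Step 3. The limit on the scale $\sqrt t$

From now on take $\chi_s=(1+s)^{1/4}-1$. We claim that, for large $s$,
$$H(s,\lambda s+y-\chi_s)\ge w(y)\qquad(y\le s^{0.6}).\tag{23}$$
Put $z=y-\chi_s+d(s)$. Then $z\le y$ by (22), and the left side of (23) is $H(s,m(s)+z)$. If $z\le0$, the claim follows from Lemma 5(b). If $z>0$, then (9) and (22) give
$$H(s,m(s)+z)\ge\tfrac12e^{-\lambda z-z^2/s-z/\sqrt s}\ge\tfrac12e^{-\lambda y}e^{\lambda(\chi_s-d(s))-2s^{0.2}}\ge e^{-\lambda y}h(s^{0.6})\ge w(y).$$

By (23), for large $s$ we have $U_s\le0$ when $Y_s\le s^{0.6}$, and $U_s\le V(s^{0.6})$ otherwise. So $U_s\le K(1+s)^{-1.2}$ deterministically.

By (Y1) and (21), a.s. $U_s\ge V(Y_s)-V(Y_s-Y_s^{0.6})$ for all large $s$. By (Y2) and (16), this lower bound is a.s. integrable at infinity. Hence $\int_0^\infty|U_s|ds<\infty$ a.s.

Next,
$$\int_0^t\chi_s'\,dY_s=\chi_t'(Y_t-Y_0)+\int_0^t|\chi_s''|(Y_s-Y_0)\,ds.$$
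By (Y3), this converges a.s. and is at most $|Y_0|/4+K\big(1+\sup_sW_s^*(1+s)^{-0.6}\big)$. The supremum has Gaussian tails.

So $e^{J_t}$ converges to a finite positive limit, both a.s. and in $L^1$ of the measure $e^{\lambda y}h(y)1_{y<0}\,dy\,d\mathbb P_y$. In (20), approximate $J_t$ by $J_s$ for a fixed large $s$, and apply the Markov property at time $s$ together with (Y1). We obtain a constant $I\in(0,\infty)$ such that, for every $\varepsilon>0$,
$$\int_{\varepsilon\sqrt t}^{2\varepsilon\sqrt t}v(t,x-\chi_t)h(x)\,dx\to I\int_\varepsilon^{2\varepsilon}x^{2\gamma}e^{-x^2/2}dx.\tag{24}$$

### Step 4. Matching with the wave

Put
$$\Theta(t)=e^{-\lambda d(t)}\sqrt t\,h(\sqrt t)^2,\qquad r(t,z)=H(t,m(t)+z)/w(z).$$
To prove (2), it suffices to show that $\Theta(t)\to I$.

We have $v(t,x-\chi_t)=e^{-\lambda d(t)}h(z)r(t,z)$, where $z=x-\chi_t+d(t)=x+o(\sqrt t)$. By regular variation and (24),
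$$\Theta(t)\,\bar r_\varepsilon(t)\ \text{ converges to a number in }[Ie^{-2\varepsilon^2},I],\tag{25}$$
where $\bar r_\varepsilon(t)$ is a weighted average of $r(t,z)$ over $z\in[\frac12\varepsilon\sqrt t,3\varepsilon\sqrt t]$. Lemma 5(b) gives $r\le1$ for $z\ge0$. Hence $\liminf\Theta\ge I$.

Put $D=\gamma+2$.

**Claim.** *If $t\to\infty$ through times at which $t\,d'(t)\le D$, then $\limsup\Theta(t)\le I$.*

At the point where $H=p$, we have $H_t=q_t(t,p)|H_x|$. For $p\le\frac12$, Lemma 5(a) gives $q_t(t,p)\ge m'(t)\ge\lambda-D/t$. So at $x=m(t)+z$, with $0\le z\le\sqrt t$ and $t$ large, (9) yields
$$\tfrac12H_{xx}+\lambda H_x+f(H)=H_t+\lambda H_x\ge-\frac{2D}tH.$$
Substitute $H=e^{-\lambda z}h(z)r(t,z)$, and use $h''=2Vh$, $r\le1$ and $g(H)\le V$. This gives
$$(h^2r_z)_z\ge-2h^2\big[2D/t+V-g(H)\big].$$

Fix a large $z_0$. By (8), $w(z+1)\le\frac12w(z)$ for $z\ge z_0$. So wherever $z\ge z_0$ and $r\ge\frac12$, we have $g(H)\ge V(z+1)$. Integrate twice and use (18). As long as $r\ge\frac12$ on $[z_0,z]$, we get
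$$r(t,z)\ge r(t,z_0)-(z_0+c_0)|r_z(t,z_0)|-\frac{2D(z+c_0)^2}t-\delta(z_0),$$
where
$$\delta(z_0)=2\int_{z_0}^\infty(y+c_0)\big[V(y)-V(y+1)\big]dy.$$
By (16), $\delta(z_0)\to0$ as $z_0\to\infty$. By Lemma 5(c), $r(t,z_0)\to1$ and $r_z(t,z_0)\to0$ as $t\to\infty$.

Choose $\varepsilon$ and $z_0$ with $18D\varepsilon^2+\delta(z_0)<\frac14$. By continuity in $z$, for large $t$ the function $r$ cannot reach $\frac12$ on $[z_0,3\varepsilon\sqrt t]$. So $r\ge1-18D\varepsilon^2-\delta(z_0)-o(1)$ on that interval. Insert this in (25), and let $\varepsilon\to0$ and $z_0\to\infty$. This proves the claim.

Finally,
$$t\,(\log\Theta)'(t)=-\lambda t\,d'(t)+\tfrac12+\sqrt t\,b(\sqrt t).$$
For large $t$, this is at most $-1$ whenever $t\,d'(t)>D$. Fix $\delta>0$. By the claim, for all large $t$, the inequality $\Theta(t)>I+\delta$ implies $(\log\Theta)'(t)\le-1/t$. Since $\int^\infty dt/t=\infty$, the function $\Theta$ eventually enters $(0,I+\delta]$, and it cannot leave again. Hence $\Theta(t)\to I$. ∎

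**Remark 10 (the delay can exceed any $o(t)$ function).** For every law with $\mathbb EL=2$, we have $d(t)\ge t\,\tau(3t)/3$ for large $t$.

To see this, fix $t\ge1$ and put $\eta=g(e^{-2t})\ge\tau(3t)/2$. Then $f(u)\le(1-\eta)u+e^{-2t}$ on $[0,1]$. By comparison,
$$\tfrac12=H(t,m(t))\le e^{(1-\eta)t}\Psi(m(t)/\sqrt t)+te^{-t}.$$
For large $t$ this forces $m(t)\le\lambda t\sqrt{1-\eta}$, which gives the bound. Since $\tau$ can tend to $0$ arbitrarily slowly, Theorem 1 covers laws whose delay exceeds any given $o(t)$ function.
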